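\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\lb}{\bar{\ell}}
\newcommand{\und}{\leftrightarrow}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Exact Structural Vulnerability of Two-Layer Graphs,\\ with an Application to the Nematode Worm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the asymptotic number of strongly connected components, and the size of the largest, when two arbitrary sparse graphs are superposed at random and subjected to node and edge removal. The layers may be directed, undirected or mixed, and need not be random or tree-like. Both quantities follow from the sizes of the sets that a node reaches, and is reached from, within each layer. For the largest component this information is also necessary, so degree distributions do not suffice. Two further inequalities hold at every finite size. The first shows that the chemical and electric layers of {\it C.~elegans}, aligned at random, have at most $5.13$ components on average, against $6$ in the worm. The second shows that an undirected edge always protects a graph at least as well as two independent directed edges.
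\end{abstract}

\maketitle

Nervous systems, like many other networks, carry several layers of links between the same nodes. The way such a system falls apart can be followed through the number $N_{cc}$ of its strongly connected components (components, for short) and the size $S_{gcc}$ of the largest one. Rudolph-Lilith, Destexhe and Muller \cite{RDM} measured both for {\it Caenorhabditis elegans} under random node and edge removal. They found the complete neural graph far less fragmented than its directed layer of chemical synapses or its undirected layer of electric junctions, and they attributed its resilience mainly to the degree distribution. They left open whether this synergy requires a complementary mixture of directed and undirected edges, or merely more edges. Behind their question lies a general one: what must be known about two layers to predict the vulnerability of their union?

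Existing theory applies mostly to graphs that are tree-like, or assembled in a tree-like way from small pieces. Generating functions give $S_{gcc}$ for random graphs with prescribed in- and out-degrees \cite{NSW}, and Bogu\~n\'a and Serrano added undirected edges \cite{BS}. The purely directed case has been made rigorous \cite{CF}. Clustering can be included by gluing small motifs \cite{KN}, which may be directed \cite{Allard}, and proofs exist for undirected communities \cite{HKV}. Beyond such ensembles, the giant component is known for expanders in which the two directions of each edge are retained independently \cite{ABS}. The most general result we know, by van der Hofstad and Pandey \cite{HP}, expresses both measures through the local limit of the graph. It assumes, however, that almost all nodes with large in- and out-components are strongly connected to each other, which has to be established model by model.

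In this letter, we solve the problem for arbitrary sparse layers. Their internal wiring is left untouched, and only the identification of their nodes is random. In the first part, we prove two finite-size inequalities and apply them to the worm. In the second part, we obtain the main result, a closed formula for the limits of $N_{cc}$ and $S_{gcc}$. It covers lattices, spatial and modular graphs, long feed-forward chains and scale-free layers of finite mean degree. We then work out its consequences for canonical graph models.

Throughout, $A$ and $B$ are graphs on $N$ nodes each, without loops or repeated edges. Their edges may be directed or undirected. An {\it alignment} is a bijection which gives each node of $A$ a partner in $B$, and the union is formed by identifying partners. Under damage, nodes and edges are retained independently with probabilities $q_s$ and $q_b$.

{\it Proposition 1.} Let the layers have $a$ and $b$ components, the largest of sizes $S_A$ and $S_B$. For a uniformly random alignment and $1\le j<N$,
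\begin{equation}
\E\binom{N_{cc}-1}{j}\le\binom{a-1}{j}\binom{b-1}{j}\Big/\binom{N-1}{j}.
\label{schur}
\end{equation}
If $S_A+S_B>N$, then also
\begin{equation}
\E\,S_{gcc}\ge N-(N-S_A)(N-S_B)/N.
\label{overlap}
\end{equation}

{\it Proof.} Let $V$ be the space of real functions on the nodes with sum zero. Let $U_A,U_B\subseteq V$ consist of the functions constant on the components of each layer, so that their dimensions are $a-1$ and $b-1$. A function in $V$ that is constant on the components of the union lies in both. Hence $\dim(U_A\cap U_B)\ge N_{cc}-1$.

Let $P$ and $Q$ be the orthogonal projections of the exterior power $\Lambda^jV$ onto $\Lambda^jU_A$ and $\Lambda^jU_B$. The operator $PQP$ is positive semidefinite and fixes $\Lambda^j(U_A\cap U_B)$, so $\binom{N_{cc}-1}{j}\le\mathrm{tr}\,PQ$. The symmetric group acts irreducibly on $\Lambda^jV$ \cite{FH}. By Schur's lemma, the average of $Q$ over relabelings of $B$ is the scalar $\binom{b-1}{j}/\binom{N-1}{j}$, which gives (\ref{schur}).

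If $S_A+S_B>N$, the two largest components intersect and therefore merge. The right side of (\ref{overlap}) is the expected size of their union. \done

For $j=1$, the mean of $N_{cc}-1$ is at most $(a-1)(b-1)/(N-1)$. This is sharp up to a factor $1-1/N$, as layers consisting of one component and isolated nodes show.

The worm has $N=279$ neurons in its wiring diagram \cite{Varshney}. Its chemical layer has $a=42$ and $S_A=237$, and its electric layer has $b=29$ and $S_B=248$ \cite{RDM}. Random alignment of these same two layers thus gives
\begin{align*}
\E\,N_{cc}&\le 1+41\cdot28/278<5.13,\\
\E\,S_{gcc}&\ge 279-42\cdot31/279>274.3.
\end{align*}
The real graph has $N_{cc}=6$ and $S_{gcc}=274$. On both measures it does worse than the average shuffle. The drop from 42 components to 6 is therefore no evidence that the junctions are placed to complement the synapses. That they are undirected can matter, and it can only help.

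{\it Proposition 2.} Let $G$ be any finite graph, with each edge retained independently with its own probability. Form $G'$ by replacing some undirected edges by two opposite directed edges, each retained independently with the probability of the original. For any $q_s$, the damaged graphs can be coupled so that every component of $G'$ lies in a component of $G$.

{\it Proof.} Couplings can be composed, so it suffices to split one edge $\{v,v'\}$. Fix the state of all nodes and all other edges, with $v$ and $v'$ present. If $v'$ does not reach $v$, adding $v\to v'$ creates no cycle. If $v'$ reaches $v$, adding $v'\to v$ changes no reachability. Thus one of the two directed edges, on its own, leaves the components unchanged. Retain the undirected edge exactly when the {\it other} one is retained. If that edge fails, $G$ and $G'$ have the same components. If it survives, every path of $G'$ is available in $G$. \done

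The edge-by-edge method is McDiarmid's \cite{McD}, who showed that splitting preserves the law of the set reached from one node (see also \cite{LRS}). Proposition 2 orders the entire partition into components, and with it both $N_{cc}$ and $S_{gcc}$.

We now turn to exact values as $N\to\infty$. To allow correlations between the layers, we divide the nodes into finitely many {\it classes}, such as cell types or ranges of degree. Class $t$ has $N_t$ nodes in each layer, with $N_t/N\to w_t>0$, and the alignment is uniform among those that preserve classes. For a layer $\ell$, let $\lb$ denote the other layer.

The {\it profile} of a node $v$ in its layer is a triple $(c,d,u)$ of vectors indexed by class. Here $c$ counts the other nodes in the component of $v$. Among the nodes outside this component, $d$ counts those that $v$ reaches (downstream), and $u$ those that reach $v$ (upstream). We make three assumptions.

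(H1) In each layer the total degrees are uniformly integrable:
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{v:\,\deg v>K}\deg v=0 .
\]

(H2) The profile of a uniform node of class $t$ in layer $\ell$ converges in law, with $\infty$ allowed as a value of each entry. This always holds along a subsequence. We write $\langle\cdot\rangle_{\ell t}$ for averages under the limit law.

We call a pair $(\ell,t)$ a {\it type}, and define a matrix on types by
\[
M_{(\ell,t),(\lb,t')}=\langle c_{t'}+d_{t'}\rangle_{\ell t},
\]
with all other entries zero. The {\it core} is the set of types that lie on a closed walk of positive entries.

(H3) $M$ is irreducible on the core, if the core is not empty. If limiting profiles can have infinite entries, then for some $\eta>0$ each layer has at least $\eta N$ edges from every class to every class, so that all types are in the core. We exclude the singular case in which the core is not empty and, for every core type $(\ell,t)$, the vector $c+d$ almost surely counts exactly one node whose type $(\lb,t')$ is in the core.

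With a single class, (H3) holds whenever both layers have order $N$ edges, unless $c+d=1$ almost surely in both, as for two perfect matchings. Let $\rho$ be the spectral radius of $M$ on the core. We set $\rho=\infty$ if an entry there is infinite, and $\rho=0$ if the core is empty.

For a vector $x$, write $x^d=\prod_t x_t^{d_t}$. Any monomial with an infinite exponent is defined to be zero. Let the vectors $x_\ell,y_\ell,z_\ell$ be the least nonnegative solution of
\begin{equation}
\begin{gathered}
x_{\ell t}=\langle x_{\lb}^{\,c+d}\rangle_{\ell t},\qquad
y_{\ell t}=\langle y_{\lb}^{\,c+u}\rangle_{\ell t},\\
z_{\ell t}=\langle x_{\lb}^{\,d}\,y_{\lb}^{\,u}\,z_{\lb}^{\,c}\rangle_{\ell t},
\end{gathered}
\label{fixed}
\end{equation}
which is obtained by iteration from zero.

{\it Theorem.} Under (H1)--(H3), $S_{gcc}/N\to s$ and $N_{cc}/N\to\nu$ in probability, where $s=\sum_t w_ts_t$ and
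\begin{align}
s_t&=1-x_{At}x_{Bt}-y_{At}y_{Bt}+z_{At}z_{Bt},\label{size}\\
\nu&=s-1+\sum_{\ell,t}w_t\Big\langle\frac{g_{\ell t}}{1+|c|}\Big\rangle_{\ell t}.\label{count}
\end{align}
Here $|c|=\sum_tc_t$ and
\[
g_{\ell t}=x_{\lb t}\,x_{\lb}^{\,c+d}+y_{\lb t}\,y_{\lb}^{\,c+u}-z_{\lb t}\,x_{\lb}^{\,d}\,y_{\lb}^{\,u}\,z_{\lb}^{\,c}.
\]
The largest component contains a limiting fraction $s_t$ of class $t$, and the second largest has $o(N)$ nodes. Moreover, $s>0$ if and only if $\rho>1$.

The use of three unknowns follows \cite{BS}, and generating functions of reachable sets were used for small motifs in \cite{Allard}. The new difficulty is that reachable sets within a layer may be unbounded, overlap heavily or drain through bottlenecks. We handle this by a pruning that is symmetric under reversal of edges, followed by a two-sided search in the manner of Karp \cite{Karp}.

{\it Proof.} It suffices to prove the claim along a further subsequence of any subsequence. We may thus assume that the countably many empirical laws used below converge.

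{\it (i) Neighborhoods.} Distances within a layer ignore directions. Given $r$ and $\Delta$, call a node {\it good} if at most $\Delta$ nodes lie within distance $2r$ of it, and {\it very good} if all nodes within distance $r$ are good.

For every $K$, a set $U$ meets at most $K|U|+\sum_{\deg v>K}\deg v$ edges. By (H1), a set of small density therefore meets few edges, and its neighbors have small density. Apply this $3r$ times, starting from the nodes of degree above a large constant $K'$. All nodes outside the resulting set are very good once $\Delta\ge(K'+1)^{2r}$. Hence, for fixed $r$, the limiting fraction of very good nodes tends to one as $\Delta\to\infty$. In particular, two independent uniform nodes lie within distance $2r$ with probability $o(1)$.

{\it (ii) The local tree.} Define a branching process whose individuals carry a type and a mark $0$, $+$ or $-$. An individual of type $(\ell,t)$ draws an independent profile from the law $\langle\cdot\rangle_{\ell t}$. If its mark is $0$, it has $c$ children marked $0$, $d$ marked $+$ and $u$ marked $-$. If its mark is $+$, it has $c+d$ children marked $+$. If its mark is $-$, it has $c+u$ children marked $-$. A child of class $t'$ has type $(\lb,t')$. The root has mark $0$, has class $t$ with probability $w_t$, and starts two independent branches, of types $(A,t)$ and $(B,t)$.

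Let $T^+$ consist of the individuals marked $0$ or $+$, and $T^-$ of those marked $0$ or $-$. Consider the branch of an individual with mark $0$ and type $(\ell,t)$. The $n$th iterates of (\ref{fixed}) are the probabilities that its part in $T^+$, its part in $T^-$, or both, are finite and of height less than $n$. So $x_{\ell t}$, $y_{\ell t}$ and $z_{\ell t}$ are the probabilities that these parts are finite. By inclusion and exclusion, $s_t$ is the probability that $T^+$ and $T^-$ are both infinite for a root of class $t$. Likewise, $g_{\ell t}$ is the probability that at least one is finite, given the root's profile in layer $\ell$.

Now explore the union from a uniform node $o$ by the same rules, revealing partners only when needed. Each revealed partner is uniform among the unmatched nodes of its class. Suppose we take a bounded number of steps and inspect a ball of bounded radius at each. With probability $1-o(1)$, the partners can be coupled to independent uniform samples, the balls are disjoint by (i), and no node is met twice. A ball of radius $k$ shows whether its center reaches at most $k$ nodes of the layer, and if so it shows $c$ and $d$. The same holds for $c$ and $u$. By (H2), every bounded part of the exploration thus converges in law to the corresponding part of the tree. Explorations from two independent roots are asymptotically independent, so averages over the root converge in probability by Chebyshev's inequality.

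Let $L_k$ be the set of nodes of the union that reach more than $k$ nodes and are reached from more than $k$. Membership is decided by a bounded exploration. The fraction of class $t$ in $L_k$ therefore converges to $\Pb(|T^+|>k,\,|T^-|>k\mid t)$, which decreases to $s_t$ as $k\to\infty$.

{\it (iii) Small components.} The complement of $L_k$ is a union of components, each with at most $k$ nodes. Suppose the forward exploration from $o$ terminates without meeting a node twice. No edge leaves the set of nodes found, and no edge leaves its subset marked $+$. The component $C$ of $o$ thus consists exactly of the nodes marked $0$. The same holds if the backward exploration terminates.

The root belongs to two layer components, and each other node of $C$ brings in one more. So $C$ contains $|C|+1$ layer components. If $C_\ell(v)$ denotes the component of $v$ in layer $\ell$, this says that
\[
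\phi(v)=\frac1{|C_A(v)|}+\frac1{|C_B(v)|}-1
\]
sums to one over $C$. Since $|\phi|\le1$, the number of components outside $L_k$ is $\sum_{v\notin L_k}\phi(v)+o(N)$ in probability. By (ii), this number divided by $N$ converges to $\E[\phi;\min(|T^+|,|T^-|)\le k]$, with $\phi$ evaluated at the root. As $k\to\infty$, the expectation tends to (\ref{count}).

It remains to decide when $s>0$, and to prove that for independent uniform nodes $o$ and $o'$,
\begin{equation}
\lim_{k\to\infty}\limsup_{N\to\infty}\Pb(o,o'\in L_k,\ o\not\to o')=0,
\label{join}
\end{equation}
where $o\not\to o'$ means that $o$ does not reach $o'$. This is the condition assumed in \cite{HP}. To see that it suffices, let $D$ be the number of nodes of $L_k$ outside its largest component. At least $D^2$ ordered pairs in $L_k$ are not strongly connected, so (\ref{join}) makes $\E D/N$ arbitrarily small for large $k$ and $N$. The set $L_k$ contains at most $D+1$ components. All the stated limits then follow from (ii) and (iii).

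{\it (iv) The case $\rho\le1$.} By (H3), every individual of $T^+$ has finitely many children. If $T^+$ is infinite, it has an infinite line of descent. A type that repeats on this line is in the core, so the line eventually stays there. But an irreducible branching process with spectral radius at most one dies out almost surely, unless every individual has exactly one child \cite{Harris}. That case is excluded by (H3). Hence $T^+$ is finite, $s=0$, and (\ref{join}) follows from (ii).

{\it (v) Pruning.} From now on let $\rho>1$. Within each layer, call an ordered pair $(v,v')$ of distinct nodes {\it admissible} if both are good and $v$ reaches $v'$ in at most $r$ steps. Put $v'\in R^+(v)$ and $v\in R^-(v')$ for each such pair. These sets have at most $\Delta$ elements, and each node belongs to at most $\Delta$ sets of either sign. Let $\tilde M\le M$ be defined like $M$, with the class counts of $R^+(v)$ in place of $c+d$.

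For backward searches, including $T^-$, we now rename the types: a node of class $t$ {\it found} in layer $\ell$ has type $(\ell,t)$. Because $R^+$ and $R^-$ count the same pairs, the mean matrix of the sets $R^-$ is then $W^{-1}\tilde M^{\mathsf T}W$, where $W$ is diagonal with entry $w_t$ at $(\ell,t)$.

We claim that $\tilde M$ is irreducible on the core with spectral radius $\tilde\rho>1$, if first $r$ and then $\Delta$ are large. For a very good node $v$, the set $R^+(v)$ contains all other nodes that $v$ reaches if there are at most $r$ of them, and at least $r$ nodes otherwise. The same holds for $R^-$.

If all limiting profiles are finite, it follows from (i) that $\tilde M\to M$ entrywise, which proves the claim. The same limit shows that $T^-$ has mean matrix $W^{-1}M^{\mathsf T}W$, and hence the same core.

Otherwise, $c+d$ or $c+u$ is infinite with some probability $p>0$ in one layer. That layer has at least $prN/2$ admissible pairs, so the largest entry of $\tilde M$ grows without bound in $r$. By (H3) and (i), every entry between opposite layers is at least $\eta/2$. Some cycle of length two then has product greater than one, which proves the claim. In this case all types are in the core in both directions.

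Fix such $r$ and $\Delta$, and a core type $(\ell,t)$. For a root of class $t$, the forward branch through layer $\ell$ and the backward branch through layer $\lb$ are independent. Each contains an irreducible supercritical branching process, which survives with positive probability \cite{Harris}. Thus $s>0$.

{\it (vi) Growth.} Fix a large $m$. If $T^+$ is infinite, then almost surely some generation has at least $m$ core individuals. This is clear if an individual has infinitely many children, since all types are then in the core. Otherwise, as in (iv), infinitely many generations contain a core individual. Since $\tilde\rho>1$, each such individual has probability bounded away from zero of having at least $m$ core descendants a fixed number of generations later. L\'evy's zero-one law gives the assertion. The same argument applies to $T^-$.

Call a node of a layer {\it pending} if a search has found it but its partner is not yet revealed. Search forward from $o$ and backward from $o'$, stopping each search when it has at least $m$ pending core nodes. By (ii), sufficiently long bounded searches achieve this whenever $o,o'\in L_k$, except with probability at most
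\begin{equation}
\Pb(k<|T^+|<\infty)+\Pb(k<|T^-|<\infty)+\epsilon+o(1),
\label{start}
\end{equation}
where $\epsilon>0$ is arbitrary.

Continue the forward search as follows. Choose a pending core node and reveal its partner $v$. If neither $v$ nor any node of $R^+(v)$ has been met before, make $R^+(v)$ pending. Otherwise add nothing. If $v$ was itself pending, it ceases to be. If it was pending for the other search, then $o$ reaches $o'$ and we stop.

During $O(N^{2/3})$ steps, only $O(N^{2/3})$ nodes are met, and each belongs to at most $\Delta$ sets $R^+(v)$. Given the past, a step therefore agrees with a collision-free step from a uniform node of the same class, except with probability $O(N^{-1/3})$.

Let $h>0$ satisfy $\tilde Mh=\tilde\rho h$ on the core, and set $h=0$ elsewhere. Let $H_n$ be the sum of $h$ over the types of the forward pending nodes after $n$ steps. Its increments are bounded by a constant $\kappa$. While $H_n>0$, their conditional mean is at least $(\tilde\rho-1)h_{\min}-o(1)\ge2\delta$, where $h_{\min}$ is the minimum on the core and $\delta>0$ is a constant. Neither $\kappa$ nor $\delta$ depends on $m$. By Azuma's inequality, the probability that $H_n\le\delta n$ for some $n\le N^{2/3}$ is at most
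\[
\sum_{n\ge mh_{\min}/(\kappa+\delta)}e^{-\delta^2n/(8\kappa^2)},
\]
which is below $\epsilon$ for large $m$. Now run the backward search in the same way, using $R^-$. Except with probability $2\epsilon$, either we have found a path, or each search has order $N^{2/3}$ pending nodes of some core type, say $i$ forward and $j$ backward.

{\it (vii) Meeting.} Take a path from $i$ to $j$ along positive entries of $\tilde M$. If $i\neq j$, let $i'$ be the next type on it, and process half of the forward pending nodes of type $i$. Each step yields a new pending node of type $i'$ with conditional probability bounded away from zero, and removes one with probability $O(N^{-1/3})$. By Azuma's inequality, order $N^{2/3}$ pending nodes of type $i'$ result, with probability $1-o(1)$. Repeat this along the path until type $j$ is reached.

Forward and backward pending nodes of type $j$ have the same class and lie in opposite layers. Reveal the partners of the forward ones. Each is a backward pending node with conditional probability of order at least $N^{-1/3}$, so all attempts fail with probability $\exp[-\Omega(N^{1/3})]$. One success gives a path from $o$ to $o'$. Letting $\epsilon\to0$ and then $k\to\infty$ in (\ref{start}) proves (\ref{join}). \done

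Assumption (H1) cannot be weakened to bounded mean degree. Let $A$ consist of the paths $v_0\to v\to v_1$ through all other nodes $v$, and let $B$ be a directed cycle on half of the nodes. Then $S_{gcc}=N$ if both hubs land on the cycle, which has limiting probability $1/4$, and $S_{gcc}=N/2$ otherwise.

We next describe the consequences of the theorem. Except for the first and the last, they concern a single class and layers with order $N$ edges.

{\it Node and edge removal.} Let $q_s,q_b>0$. Given the surviving nodes and edges of each layer, the alignment of the survivors is again uniform. The damaged layers inherit (H1). They also inherit (H3), since a path of fixed length survives with positive probability, and since damage rules out the singular case. Equations (\ref{fixed})--(\ref{count}) involve only the frequencies of finite values of $(c,d)$, $(c,u)$ and $(c,d,u)$. These count local events, so by (i) and Chebyshev's inequality they concentrate about their means over the damage. Whenever the means converge, applying the theorem along subsequences gives
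\[
S_{gcc}/N\to q_s\,s,\qquad N_{cc}/N\to q_s\,\nu,
\]
with profiles taken in the damaged layers. The vulnerability curves of the union thus follow from measurements on each layer alone.

{\it The threshold.} Let $\chi_\ell=1+\langle c+d\rangle_\ell$ be the mean number of nodes reached within layer $\ell$ under the limit law. Then $\rho^2=(\chi_A-1)(\chi_B-1)$, so the union has a giant component exactly when
\begin{equation}
1/\chi_A+1/\chi_B<1 .
\label{threshold}
\end{equation}
Two layers with no giant component of their own form one together if, for instance, $\chi_\ell>2$ in each. The undirected counterpart of (\ref{threshold}) for free products of groups is due to Koz\'akov\'a \cite{Koz}.

{\it Necessity of the profile.} Layer $A$ enters $s$ only through the three functions
\begin{gather*}
F^+(x)=\langle x^{c+d}\rangle_A,\qquad F^-(y)=\langle y^{c+u}\rangle_A,\\
F(x,y,z)=\langle x^dy^uz^c\rangle_A .
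\end{gather*}
Conversely, two layers that give the same $s$ with every $B$ have the same three functions. To see this, take $0<z<\min(x,y)$ with $x+y-z<1$. Let $B$ have a fraction $1-x-y+z$ of its nodes on one directed cycle. Attach a fraction $y-z$ by a single edge into the cycle and a fraction $x-z$ by a single edge out of it, spread evenly, and leave the rest isolated. Then $(x_B,y_B,z_B)=(x,y,z)$, and
\[
s=1-xF^+(x)-yF^-(y)+zF(x,y,z).
\]
This identity holds on an open set, and the three series share no monomial. It therefore determines each of them.

In particular, degrees do not determine vulnerability. Let $B$ be a matching on half of the nodes. If $A$ is one directed cycle, then $s=1$ and $\nu=0$. If $A$ consists of disjoint directed triangles, all degrees are unchanged, but $s=0$ and $\nu=1/12$.

{\it Erd\H{o}s-R\'enyi layer.} Let $A$ be arbitrary. Let $B$ contain each directed edge with probability $\lambda_\to/N$ and each undirected edge with probability $\lambda_\und/N$. We fix $\lambda=\lambda_\to+\lambda_\und>0$, the number of edges per node when undirected edges count twice. By Proposition 2, the purely undirected choice is at least as good as the purely directed one at every $N$. The theorem gives the size of the gain.

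The layer $B$ is locally a Poisson tree, so the laws of $c+d$ and $c+u$ in $B$ depend only on $\lambda$. The same is then true of $x_B$, $y_B$, $X=x_Ax_B$ and $Y=y_Ay_B$. Since $1/\chi_B=\max(1-\lambda,0)$, the threshold is $\lambda\chi_A>1$, as is known for undirected graphs \cite{SW}. Each $B$-neighbor of the root starts an independent copy of the whole tree. With $Z=z_Az_B$, this gives $x_B=e^{-\lambda(1-X)}$, $y_B=e^{-\lambda(1-Y)}$ and
\begin{equation}
z_B=e^{-\lambda_\to(2-X-Y)-\lambda_\und(1-Z)}=x_B\,y_B\,e^{\lambda_\und s}.
\label{gain}
\end{equation}
Now $s=1-X-Y+z_BF(x_B,y_B,z_B)$, and the last term increases strictly with $z_B$ unless $F\equiv0$. Above the threshold, any $\lambda_\und>0$ therefore gives a strictly larger giant than $\lambda_\und=0$ exactly when $F\not\equiv0$, that is, when a positive fraction of $A$ has a finite profile.

{\it Degree-matched model.} Prescribe for each node its numbers $k_{\rm in}$, $k_{\rm out}$ and $k_\und$ of incoming, outgoing and undirected stubs, and pair the stubs at random. Suppose that these numbers converge in law together with their means, and that $\langle k_{\rm in}k_\und\rangle$ and $\langle k_{\rm out}k_\und\rangle$ are positive. This model is itself a superposition, with four classes: centers and the three kinds of stubs. Layer $A$ joins each center to its stubs by undirected edges. Layer $B$ consists of disjoint edges from outgoing to incoming stubs, and of a perfect matching on the undirected stubs.

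All profiles are finite, and the core is the cycle of types $(B,{\rm out})$, $(A,{\rm in})$, $(B,\und)$, $(A,\und)$. Outside the singular case the theorem applies. For the centers, (\ref{size}) gives the fraction $s_0$ derived in \cite{BS} for uncorrelated graphs from the tree ansatz, which is thus proved without a second-moment condition. Let $s_\und$ be the corresponding fraction of undirected stubs. Summing $\phi$ over stars shows that the number of components per original node tends to
\[
1-s_0-\tfrac12\langle k_\und\rangle(1-s_\und).
\]

In summary, the vulnerability of two randomly aligned sparse layers is given by (\ref{fixed})--(\ref{count}), whatever their internal wiring. It is governed by reachability profiles, which degrees alone do not determine. The question raised in \cite{RDM} has a two-part answer. Complementary placement is not needed, since shuffling the worm's layers reduces the number of components on average. Directionality does matter: random undirected edges never do worse than twice as many random directed ones, and they enlarge the giant component through the factor in (\ref{gain}) without moving its threshold.

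Our limit theorem provides no error bound at $N=279$. The numerical statements about the worm rest on Proposition 1 and the published component counts, and concern the undamaged graph. Whether its real alignment outperforms a random one after heavy damage remains to be tested, by comparing the curves of \cite{RDM} with those of the shuffled layers.

\end{document}
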